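\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\eu}{{\rm eu}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title[Typical Irreducible Modules over KLR Algebras and Reduction modulo $p$]
{Typical Irreducible Modules over Khovanov-Lauda-Rouquier \\ Algebras of type $A_n$ and Reduction modulo $p$}
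\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using intersection numbers on products of Grassmannians, we show that the
Kleshchev-Ram conjecture fails for most irreducible modules over the
Khovanov-Lauda-Rouquier algebra of a fixed large type $A_n$, and that it
fails for all primes in a polynomial range at once. Let $\kappa\ge 1$.
We prove that there is a constant $c>0$ with the following property for every
sufficiently large $n$. As $N\to\infty$, a proportion at least $1-e^{-cn^2}$ of the
irreducible modules of height at most $N$ in characteristic zero are reducible
modulo every prime $p\le N^\kappa$, and each of these reductions has at least
$2^{cn^2}$ distinct composition factors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\bigoplus_\alpha R(\alpha)$ be the Khovanov-Lauda-Rouquier algebra of type
$A_n$ \cite{KL09, R08}. Its irreducible graded modules can be constructed as heads of
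induced modules. Kleshchev and Ram \cite{KR11} did this in all finite types by means
of Lyndon words, and Kang and Park \cite{KP11} gave a construction in type $A_n$ by
Young tableaux which also covers the cyclotomic quotients $R^\lambda$. The labels of
the irreducible modules do not depend on the ground field. Since $R$ is defined over
$\Z$, it is natural to ask whether the modules themselves depend on it. Kleshchev and
Ram conjectured that they do not; that is, that every irreducible module in
characteristic zero remains irreducible modulo every prime
\cite[Conjecture 7.3]{KR11}. This is a finite type analogue of the James conjecture
for symmetric groups.

In \cite{W14}, Williamson found a counterexample in type $A_5$ for $p=2$, which was
confirmed algebraically in \cite{BKM14}. He also deduced from work of Polo that there
is a counterexample for each prime $p$ in type $A_{8p-1}$. Later he showed that the
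torsion primes of Schubert varieties, all of which give counterexamples, grow at least
exponentially with the rank \cite{W17}. Recently, Baine and Tubbenhauer \cite{BT26}
studied the generic behavior of torsion for Schubert varieties by means of interval
pattern embeddings.

These results leave open what happens to a typical irreducible module over one fixed
algebra $R$. An irreducible module is labeled by $n(n+1)/2$ multiplicities, one for
each positive root. When $n$ is fixed and the height tends to infinity, typical
multiplicities are all large and satisfy no prescribed linear relation. Hence one
cannot expect to find a given small counterexample inside a typical label, and the
conjecture could still have been true outside a set of density zero.

In this paper, we show that the opposite is the case. Fix any exponent $\kappa\ge1$.
Our main result (Theorem \ref{Thm: main}) provides $c>0$ such that, for each
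sufficiently large $n$, the following holds as $N\to\infty$.
\begin{quote}
{\it Among the irreducible $R$-modules of height at most $N$ in characteristic zero,
a proportion at least $1-e^{-cn^2}$ have at least $2^{cn^2}$ distinct composition
factors modulo every prime $p\le N^\kappa$.}
\end{quote}
In particular, the conjecture cannot be saved, even for most modules, by requiring $p$
to exceed a fixed power of the height in the manner of the James conjecture. It also
follows that, for large $n$ and any regular dominant weight $\lambda$, a positive
proportion of the semistandard tableaux of shape $N\lambda$ label modules which are
reducible modulo all these primes (Corollary \ref{Cor: tableaux}). The proportion
cannot tend to $1$ for a fixed $n$, because cluster monomials remain irreducible
modulo every prime \cite{Mc21} and their labels fill cones of full dimension. We do
not determine the smallest rank in which our conclusions hold, nor the decomposition
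numbers themselves.

As in \cite{W17}, we detect reducibility by an intersection form of size $1\times 1$ on
a smooth fiber. The main point is to find such a form, divisible by a given prime, in a
module which we are not free to choose. We attach intersection numbers to a graph
whose vertices carry dimensions. For a bipartite graph, they count subrepresentations
of a general quiver representation, as in \cite{CB96, DSW07}. For a subgraph of the
honeycomb lattice, we show that they are intersection forms for weight spaces of
irreducible $R$-modules, the dimensions being linear functions of the multiplicities.
We then show that a star with sixteen leaves has a nonzero intersection number for
each dimension, in a wide range, of the subspace at its center. By attaching such
stars to a graph, we can lower its large given dimensions to any smaller ones that we
wish. Finally, we choose these smaller dimensions with the help of Helfgott's growth
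theorem in $\SL_2(\F_p)$ \cite{H08}. Products of $2\times2$ matrices were used earlier
to produce large torsion primes, in growing rank, in \cite{W17} and its appendix.

The first two sections are combinatorial. In Section \ref{Sec: graphs}, we introduce
the intersection numbers of a graph and study stars. In Section \ref{Sec: rich}, we
construct a subgraph of the honeycomb lattice whose intersection numbers involve all
primes in a polynomial range. Section \ref{Sec: KLR} recalls the geometric description
of $R$ and gives a criterion for a weight space to be nonzero. In Section
\ref{Sec: weights}, we relate weight spaces to intersection numbers, and in Section
\ref{Sec: main} we prove the main theorem.

\vskip 2em

\section{Graphs and intersection numbers} \label{Sec: graphs}

All varieties are complex. We will often use Bertini's theorem in the following form.
If a vector bundle on a smooth projective variety is generated by a space of sections,
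then a general section in this space is transverse to the zero section, so that its
zero locus represents the Euler class $\eu$ of the bundle.

Let $\Gamma$ be a finite graph without loops or multiple edges. We also write $\Gamma$
for its set of vertices, and $v\sim w$ if $v$ and $w$ are adjacent. Let
$d,u\in\Z_{\ge0}^\Gamma$ with $u\le d$ coordinatewise, and put $|d|=\sum_v d_v$. Let
$\Gr(u_v,d_v)$ be the Grassmannian of $u_v$-dimensional subspaces
$S_v\subset\C^{d_v}$, and let $U_v$ be the dual of its tautological subbundle.

\begin{Def}
The {\it intersection number} of $(\Gamma,d,u)$ is
$$ \nu_\Gamma(d,u):=\int_{\prod_v\Gr(u_v,d_v)}\ \prod_{\text{edges } vw}\eu(U_v\otimes U_w). $$
It is understood to be zero unless
\begin{equation} \label{Eq: degree}
\sum_v u_v(d_v-u_v)=\sum_{\text{edges } vw}u_vu_w .
\end{equation}
\end{Def}

Choose a general bilinear pairing of $\C^{d_v}$ and $\C^{d_w}$ for each edge. If
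\eqref{Eq: degree} holds, then $\nu_\Gamma(d,u)$ is the number of families $(S_v)$ with
$S_v\perp S_w$ for all edges. Note also that
\begin{equation} \label{Eq: lowering}
\eu(U_v)^k \text{ is the class of } \Gr(u_v,d_v-k)\subset\Gr(u_v,d_v)
\qquad (0\le k\le d_v-u_v).
\end{equation}

\begin{Lem} \label{Lem: labelings}
Let $\Gamma$ be bipartite, with black and white vertices, and let
$r\in\Z_{\ge0}^\Gamma$. Let $P$ be the number of ways to label the edges by
nonnegative integers so that the labels around each vertex $v$ add up to $r_v$.
Suppose that $P>0$, and set
$$ (u_t,d_t)=(r_t,\ r_t+1) \ \text{ for white } t, \qquad
(u_s,d_s)=\Big(1,\ 1-r_s+\sum_{t\sim s}r_t\Big) \ \text{ for black } s. $$
Then $\nu_\Gamma(d,u)=P$.
\end{Lem}
\begin{proof}
Since $P>0$, we have $d_s\ge1$. All the Grassmannians are projective spaces. If $h_v$
denotes the hyperplane class, then $c(U_s)=1+h_s$ and $c(U_t)=(1-h_t)^{-1}$. Hence
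$$\eu(U_s\otimes U_t)=\sum_{j=0}^{r_t}h_s^{r_t-j}h_t^{j}.$$
A choice of $j$ for every edge contributes to $\prod_s h_s^{d_s-1}\prod_t h_t^{r_t}$
exactly when it is a labeling of the required kind.
\end{proof}

We now recall Schofield's criterion. For dimension vectors $\alpha,\beta$ of a quiver,
let
$$\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_{v\to w}\alpha_v\beta_w,$$
and write $\alpha\hookrightarrow\gamma$ if a general representation of dimension
$\gamma$ has a subrepresentation of dimension $\alpha$.

\begin{Thm}\cite[Theorems 3.3 and 5.4]{S92} \label{Thm: Schofield}
We have $\alpha\hookrightarrow\alpha+\beta$ if and only if
$\langle\alpha',\beta\rangle\ge0$ for all $\alpha'\hookrightarrow\alpha$. In
particular, $\alpha'\hookrightarrow\alpha$ implies
$\langle\alpha',\alpha-\alpha'\rangle\ge0$.
\end{Thm}

The following lemma is the key to our construction. The dimensions $d$ are given, but
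the dimension $u_0$ at the center can be chosen freely in an interval of comparable
length.

\begin{Lem} \label{Lem: star}
Let $\Sigma$ be the star with center $0$ and leaves $1,\ldots,16$. There is
$\epsilon>0$ such that the following holds for all sufficiently large real $D$.
Suppose that
$$ |d_0-2D|<\epsilon D,\qquad |d_l-D|<\epsilon D,\qquad
d_0 \text{ is odd},\qquad 4\mid d_l \qquad (1\le l\le16). $$
Then, for every integer $u_0$ with $|u_0-D|<\epsilon D$, there are
$u_1,\ldots,u_{16}$ such that $\nu_\Sigma(d,u)\ne0$.
\end{Lem}
\begin{proof}
Write $a=u_0$ and $c_l=d_l-a$. All implied constants below are absolute, and $D$ is
large in terms of $\epsilon$.

We first solve \eqref{Eq: degree}. Putting $u_l=k_l+c_l$, it becomes
\begin{equation} \label{Eq: star degree}
\sum_l k_lu_l=a(d_0-a),
\end{equation}
or equivalently
$$ \sum_l(2k_l+c_l)^2=A, \qquad\text{where}\quad A:=4a(d_0-a)+\sum_l c_l^2 . $$
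Since $d_0$ is odd and $c_l^2\equiv a^2 \pmod 8$, we have $8\mid A$. Let $g$ be the
largest integer with $g\equiv a\pmod2$ and $16g^2\le A$. Then $A-16g^2=O(D)$, and by
Lagrange's theorem $A-16g^2=8(t_1^2+\cdots+t_4^2)$ with $t_j=O(\sqrt D)$. Take the
sixteen numbers $2k_l+c_l$ to be $g\pm2t_1,\ldots,g\pm2t_4$ and eight copies of $g$.
They have the correct parity and \eqref{Eq: star degree} holds. As
$A=(4+O(\epsilon))D^2$, we get
\begin{equation} \label{Eq: quarter}
k_l=\big(\tfrac14+O(\epsilon)\big)a,\qquad u_l=\big(\tfrac14+O(\epsilon)\big)a .
\end{equation}

It remains to find one orthogonal family for general pairings. These give surjections
$\C^{d_0}\to(\C^{d_l})^*$ whose kernels $K_l$ are general subspaces of dimension
$d_0-d_l$. It suffices to find $S_0$ of dimension $a$ with $\dim(S_0\cap K_l)\ge k_l$,
since then $S_0^\perp\subset\C^{d_l}$ has dimension at least $u_l$. Orient the edges
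towards the center. We have to show that $\alpha\hookrightarrow\alpha+\beta$, where
$$\alpha=(a;\,k_l),\qquad \beta=(d_0-a;\ d_0-d_l-k_l).$$

Suppose not. By Theorem \ref{Thm: Schofield}, there is
$\alpha'=(b;\,x_l)\hookrightarrow\alpha$ with
$$ \langle\alpha',\beta\rangle=b(d_0-a)-\sum_l x_lu_l<0 . $$
A general representation of dimension $\alpha$ consists of subspaces of $\C^a$ of
dimensions $k_l$. Hence $x_l\le\min(b,k_l)$. A subspace of dimension $b$ meets the
$l$th of them in dimension at least $k_l+b-a$, so after increasing $x_l$ we may assume
that $x_l\ge k_l+b-a$. Put $y_l=x_l-bk_l/a$. These bounds and \eqref{Eq: star degree}
give
$$ |y_l|\le\min(b,a-b)\le \frac{2b(a-b)}{a},\qquad \sum_l u_ly_l>0 . $$
In particular $0<b<a$. The inequality $\langle\alpha',\alpha-\alpha'\rangle\ge0$ reads
\begin{equation} \label{Eq: count}
b(a-b)\ \ge\ \sum_l x_l(a-b-k_l+x_l)
= b(a-b)\sum_l\frac{k_l(a-k_l)}{a^2}+\sum_l\gamma_ly_l+\sum_l y_l^2,
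\end{equation}
where $\gamma_l=\big(bk_l+(a-b)(a-k_l)\big)/a$. By \eqref{Eq: quarter}, we have
$$\sum_l\frac{k_l(a-k_l)}{a^2}=3+O(\epsilon),\qquad
\gamma_l=\frac{3a-2b}{a}\,u_l+O(\epsilon a).$$
Thus $\sum_l\gamma_ly_l\ge-O(\epsilon)\,b(a-b)$, and \eqref{Eq: count} yields
$1\ge3-O(\epsilon)$. This is a contradiction when $\epsilon$ is small.
\end{proof}

\vskip 2em

\section{Rich graphs and the honeycomb lattice} \label{Sec: rich}

In this section, we fix a real number $\kappa\ge1$. A {\it cone} is a set which is
stable under multiplication by positive scalars.

\begin{Def} \label{Def: rich}
A graph $\Gamma$ is {\it $\kappa$-rich} if there are a nonempty open cone
$C\subset\R_{>0}^\Gamma$, an integer $q\ge1$, a coset $\Lambda$ of $q\Z^\Gamma$ in
$\Z^\Gamma$, and $\eta>0$ with the following property. For every $d\in C\cap\Lambda$
with $|d|$ sufficiently large and every prime $p\le\eta|d|^\kappa$, there is $u$ such
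that $\nu_\Gamma(d,u)$ is a nonzero multiple of $p$.
\end{Def}

We will use the following two facts on product sets.

\begin{Thm} \label{Thm: growth} \
\begin{enumerate}
\item \cite[Key Proposition]{H08} There are absolute constants $c_0,\epsilon_0>0$ such
that every generating set $B$ of $\SL_2(\F_p)$ with $|B|<p^{11/4}$ satisfies
$|B^3|>c_0|B|^{1+\epsilon_0}$.
\item \cite{G08}, \cite[Corollary 1]{NP11} If every nontrivial complex representation
of a finite group $G$ has dimension at least $k$, then $B^3=G$ for every $B\subset G$
with $|B|>|G|/k^{1/3}$.
\end{enumerate}
\end{Thm}

We first produce multiples of $p$ when we are allowed to choose the dimensions.

\begin{Lem} \label{Lem: fan}
There are a planar bipartite graph $\Phi$ and a constant $K$ with the following
property. For every sufficiently large integer $H$ and every prime $p\le H^\kappa$,
there are $d',u'$ with all $d'_v\le KH$ such that $\nu_\Phi(d',u')$ is a nonzero
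multiple of $p$.
\end{Lem}
\begin{proof}
For $t\ge0$, let
$$ M(t)=(t+1+h'-h)_{h,h'\in\{0,1\}}=
\begin{pmatrix} t+1&t+2\\ t&t+1\end{pmatrix}\in\SL_2(\Z), $$
and let $P(t_1,\ldots,t_k)>0$ be the upper left entry of $M(t_1)\cdots M(t_k)$. It
does not change if we append zeros to the sequence. We claim that there is $k$,
depending only on $\kappa$, such that $p\mid P(t_1,\ldots,t_k)$ for some
$0\le t_i\le H$.

If $p\le H$, take $t_1=p-1$. If $p>H$, then $B=\{M(t)\mid 0\le t\le H\}$ has at least
$p^{1/\kappa}$ elements in $\SL_2(\F_p)$. For $m$ a power of $3$, the set $B^m$
contains the nontrivial unipotent matrix $M(0)^m$ and the matrix $M(0)^{m-1}M(1)$,
which is not upper triangular. Hence $B^m$ generates $\SL_2(\F_p)$. By Theorem
\ref{Thm: growth} (1), for large $H$ we reach $|B^m|\ge p^{11/4}$ with $m$ bounded in
terms of $\kappa$. The nontrivial complex representations of $\SL_2(\F_p)$ have
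dimension at least $(p-1)/2$, so $B^{3m}=\SL_2(\F_p)$ by Theorem \ref{Thm: growth} (2).
This group contains a matrix with upper left entry zero, which proves the claim.

Put $T_i=t_1+\cdots+t_i$. Then $P(t_1,\ldots,t_k)$ is the number of sequences of
integers
$$ 0=w_0\le w_1\le\cdots\le w_{2k}=T_k \quad\text{ with }\quad
w_{2i}\in\{T_i,T_i+1\}\quad (0<i<k). $$
Indeed, if $w_{2i}=T_i+h_i$, then there are $t_i+1+h_i-h_{i-1}$ choices for
$w_{2i-1}$. Write these conditions as $w_{i-1}\le w_i$ and $a_i\le w_i\le b_i$, where
$a_0=b_0=0$, $a_{2k}=b_{2k}=T_k$, and $(a_i,b_i)=(0,T_k)$ for odd $i$.

Let $\Phi$ consist of a path $A_0,B_1,A_1,\ldots,B_{2k},A_{2k}$ and one more vertex $O$
joined to every $B_i$. It is planar and bipartite. Label the edges
$B_iA_{i-1}$, $B_iA_i$, $B_iO$ by
$$ w_{i-1}-a_{i-1},\qquad b_i-w_i,\qquad w_i-w_{i-1}, $$
respectively. This is a bijection from our sequences to the labelings by nonnegative
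integers with sums
$$ r_{A_i}=b_i-a_i,\qquad r_{B_i}=b_i-a_{i-1},\qquad r_O=T_k . $$
These sums are at most $kH+1$, so our assertion follows from Lemma
\ref{Lem: labelings}.
\end{proof}

\begin{Lem} \label{Lem: rich planar}
There is a $\kappa$-rich planar bipartite graph.
\end{Lem}
\begin{proof}
For each $v\in\Phi$, take a copy $\Sigma_v$ of the star $\Sigma$ and join its center
$\bar v$ to $v$. The resulting graph $\Gamma$ is planar and bipartite. Let $C$ be the
set of $d\in\R^\Gamma_{>0}$ such that, for some $D>0$, the coordinates $d_{\bar v}$
differ from $2D$, and all other coordinates differ from $D$, by less than
$\epsilon D/2$. Let $\Lambda$ be the coset modulo $4$ on which the $d_{\bar v}$ are
congruent to $1$ and all other coordinates are congruent to $0$.

Let $d\in C\cap\Lambda$ be large, let $H=\lfloor\epsilon D/(2K)\rfloor$, and let
$p\le H^\kappa$. Take $d',u'$ from Lemma \ref{Lem: fan}, and set
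$$ u_v=u'_v,\qquad u_{\bar v}=d_v-d'_v\qquad (v\in\Phi). $$
Then $|u_{\bar v}-D|<\epsilon D$. By Lemma \ref{Lem: star}, we can choose $u$ on the
leaves so that $\nu_{\Sigma_v}(d,u)\ne0$. The product of the Euler classes of the edges
of $\Sigma_v$ is $\nu_{\Sigma_v}(d,u)$ times the class of a point. Over this point
$U_{\bar v}$ is trivial, so the edge $v\bar v$ contributes $\eu(U_v)^{u_{\bar v}}$. By
\eqref{Eq: lowering}, we obtain
$$ \nu_\Gamma(d,u)=\nu_\Phi(d',u')\prod_{v\in\Phi}\nu_{\Sigma_v}(d,u), $$
which is a nonzero multiple of $p$. Since $H$ is at least a constant multiple of $|d|$,
the graph $\Gamma$ is $\kappa$-rich.
\end{proof}

Let $v$ be a vertex of a graph $\Gamma$ and let $A$ be a set of neighbors of $v$. The
{\it splitting} of $\Gamma$ at $(v,A)$ is obtained by adding two vertices $w,v'$ and
two edges $vw$, $wv'$, and replacing the edge $vz$ by $v'z$ for each $z\in A$.

\begin{Lem} \label{Lem: splitting}
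A splitting $\Gamma^+$ of a $\kappa$-rich graph $\Gamma$ is $\kappa$-rich.
\end{Lem}
\begin{proof}
For $d\in\R^{\Gamma^+}$, put $k=d_{v'}-d_w$. Define $\rho(d)\in\R^\Gamma$ by
restricting $d$ to $\Gamma$ and subtracting $k$ from the coordinates in $A$. Suppose
that $d$ is integral, $d_v<d_w<d_{v'}$, and $0\le u\le\rho(d)$. Extend $u$ to $u^+$ by
$u^+_w=d_w-u_v$ and $u^+_{v'}=u_v+k$. We claim that
\begin{equation} \label{Eq: splitting}
\nu_{\Gamma^+}(d,u^+)=\nu_\Gamma(\rho(d),u).
\end{equation}
General pairings on the two new edges give an injection $\C^{d_v}\to(\C^{d_w})^*$ and
a surjection $\C^{d_{v'}}\to(\C^{d_w})^*$. Orthogonality along these edges forces $S_w$
to be the annihilator of $S_v$, and $S_{v'}$ to be the preimage of $S_v$. Hence the
product of their Euler classes is represented by a copy of $\Gr(u_v,d_v)$, on which
$S_{v'}$ is an extension of $S_v$ by a trivial bundle of rank $k$. There we have
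$\eu(U_{v'}\otimes U_z)=\eu(U_v\otimes U_z)\,\eu(U_z)^k$ for $z\in A$, and
\eqref{Eq: splitting} follows from \eqref{Eq: lowering}.

Let $C,\Lambda,q$ be the data for $\Gamma$. For a large constant $K'$, the conditions
$$\rho(d)\in C,\qquad d_v<d_w<d_{v'},\qquad |d|<K'|\rho(d)|$$
define a nonempty open cone in $\R_{>0}^{\Gamma^+}$. Since $\rho$ maps $\Z^{\Gamma^+}$
onto $\Z^\Gamma$, it maps some coset modulo $q$ into $\Lambda$. By
\eqref{Eq: splitting}, this cone and this coset have the required property.
\end{proof}

Put
$$\delta_1=(1,0),\qquad \delta_2=(0,1),\qquad \delta=(1,1).$$
We call $(i,j)\in\Z^2$ {\it black} if $i+j\equiv0$ and {\it white} if
$i+j\equiv1\pmod3$. The remaining points are {\it uncolored}. Let $\HH$ be the infinite
graph on the black and white points in which a white point $t$ is joined to the black
points
$$t-\delta_1,\qquad t-\delta_2,\qquad t+\delta .$$
After a linear change of coordinates, $\HH$ is the usual {\it honeycomb lattice}.

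\begin{Prop} \label{Prop: honeycomb}
There is a finite induced subgraph of $\HH$ which is $\kappa$-rich.
\end{Prop}
\begin{proof}
Start with the graph of Lemma \ref{Lem: rich planar}, drawn in the plane. By repeatedly
splitting off two consecutive edges at a vertex of degree at least $4$, we obtain a
planar bipartite graph $\Gamma$ with all degrees at most $3$. A splitting with $|A|=1$
replaces an edge by a path of length $3$. By Lemma \ref{Lem: splitting}, any graph
obtained from $\Gamma$ by replacing edges by paths of odd length is $\kappa$-rich.

From each vertex of $\HH$ there issue three zigzag rays, permuted by the rotation of
order three, whose union is an induced subgraph. We choose them so that their
directions depend only on the color of the vertex. Redraw $\Gamma$ with polygonal edges
which leave each vertex in distinct directions among the three belonging to its color,
and enlarge the drawing by a large factor. Move each vertex to a nearby vertex of $\HH$
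of its color. For each edge, take the subgraph of $\HH$ induced by long initial pieces
of the rays at its two ends and by a strip of bounded width along the rest of the edge,
and choose a shortest path in it between the two ends. These paths are induced. If the
factor is large enough, interior vertices of different paths are neither equal nor
adjacent. Thus their union is an induced subgraph of $\HH$. Each path has odd length
because its ends have different colors.
\end{proof}

\vskip 2em

\section{Khovanov-Lauda-Rouquier algebras of type $A_n$} \label{Sec: KLR}

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots, and let $\alpha$ be a nonnegative
integral combination of them. The algebra $R(\alpha)$ is the graded algebra with
generators $1_\ii$, $x_k$, $\tau_t$ defined in \cite{KL09, R08}; see also
\cite[Section 3]{KP11}. The idempotents $1_\ii$ are indexed by the sequences
$\ii=(i_1,i_2,\ldots)$ with $\sum_k\alpha_{i_k}=\alpha$, and $1_\ii L$ is called a
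{\it weight space} of a module $L$. The relations have integer coefficients, so we have
an algebra $R(\alpha)_\kk$ over any field $\kk$. Since the Dynkin diagram is a tree,
the various sign conventions give isomorphic algebras. We consider irreducible graded
modules up to isomorphism and grading shift. They are absolutely irreducible
\cite{KL09}, so it is enough to take $\kk=\Q$ and $\kk=\F_p$.

Let $\Seg=\{(i,j)\mid1\le i\le j\le n\}$, and put $\ell(v)=j-i+1$ for $v=(i,j)$. A
{\it multisegment} is an element $\mm=(m_v)\in\Z_{\ge0}^\Seg$. Its {\it weight} is
$\sum m_{(i,j)}(\alpha_i+\cdots+\alpha_j)$ and its {\it height} is
$\sum_v\ell(v)m_v$. Let $V=V_1\oplus\cdots\oplus V_n$ be a complex vector space of
dimension vector $\alpha$, put $V_0=V_{n+1}=0$, and set
$$E=\bigoplus_i\Hom(V_i,V_{i+1}),\qquad G=\prod_i{\rm GL}(V_i).$$
The $G$-orbits $\mathcal O_\mm$ in $E$ are indexed by the multisegments of weight
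$\alpha$. A point $x\in\mathcal O_\mm$ is given by
\begin{equation} \label{Eq: x}
V_k=\bigoplus_{i\le k\le j}W_{(i,j)},\qquad \dim W_v=m_v,
\end{equation}
where $x:V_k\to V_{k+1}$ is the identity on the common summands and zero on the others.

For a sequence $\ii$, consider the variety of pairs consisting of $y\in E$ and a
complete flag of $y$-stable graded subspaces of $V$ whose $k$th subquotient lies at the
vertex $i_k$. Let $\mathcal L_\ii$ be the direct image on $E$ of its constant sheaf with
coefficients in $\kk$. The next theorem is due to Varagnolo-Vasserot \cite{VV11} and
Rouquier \cite{R12} in characteristic zero, and to Maksimau \cite{M15} in general; see
also \cite[Section 3]{W14}.

\begin{Thm} \label{Thm: geometry} \
\begin{enumerate}
\item The algebra $R(\alpha)_\kk$ is the $G$-equivariant extension algebra of
$\bigoplus_\ii\mathcal L_\ii$, and $1_\ii$ is the projection onto $\mathcal L_\ii$.
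\item The complexes $\mathcal L_\ii$ are parity complexes. Up to shift, their
indecomposable summands are the parity sheaves $\mathcal E(\mm)$, one for each $\mm$ of
weight $\alpha$, and $\mathcal E(\mm)$ has support $\overline{\mathcal O_\mm}$.
\end{enumerate}
\end{Thm}

Hence the irreducible modules can be labeled as $L_\kk(\mm)$ in such a way that
\begin{equation} \label{Eq: summand}
1_\ii L_\kk(\mm)\ne0\iff
\text{a shift of $\mathcal E(\mm)$ is a direct summand of $\mathcal L_\ii$}.
\end{equation}
We write $L_0(\mm)$ and $L_p(\mm)$ when $\kk=\Q$ and $\kk=\F_p$. The {\it reduction
modulo $p$} of $L_0(\mm)$ is obtained from an invariant graded lattice. Its weight
spaces have the same dimensions as those of $L_0(\mm)$, and its composition factors do
not depend on the lattice.

For $x$ as in \eqref{Eq: x} and $(i,j)\in\Seg$, define
$$ Z_{(i,j)}:=\ker(x^{j-i+1}:V_i\to V_{j+1})=\bigoplus_{i'\le i\le j'\le j}W_{(i',j')},
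\qquad z_v(\mm):=\dim Z_v . $$
Spaces and numbers indexed by points outside $\Seg$ are understood to be zero. The
vector $z(\mm)$ determines $\mm$, because
\begin{equation} \label{Eq: m from z}
m_v=z_v-z_{v-\delta_1}-z_{v-\delta_2}+z_{v-\delta}\qquad (v\in\Seg).
\end{equation}

We will use flags of the kind considered in \cite{ADK81}. A {\it flag type} is a vector
$\ba\in\Z_{\ge0}^\Seg$ with $a_{(i,i)}\le\cdots\le a_{(i,n)}=\dim V_i$ for all $i$. Let
$\widetilde E_\ba$ be the variety of pairs $(y,K)$, where $y\in E$ and
$K_{(i,j)}\subset V_i$ is a subspace of dimension $a_{(i,j)}$ for each $(i,j)\in\Seg$,
such that
\begin{equation} \label{Eq: flag}
K_{v-\delta_2}\subset K_v,\qquad yK_v\subset K_{v+\delta_1}\qquad(v\in\Seg).
\end{equation}
It is a homogeneous vector bundle over a partial flag variety of $G$, and the projection
$\pi_\ba:\widetilde E_\ba\to E$ is proper. Let $\ii(\ba)$ be the sequence obtained by
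writing the letter $i$ exactly $a_{(i,j)}-a_{(i,j-1)}$ times, for $j=1,\ldots,n$ and,
for each $j$, for $i=j,j-1,\ldots,1$. The variety defining $\mathcal L_{\ii(\ba)}$ is a
bundle of complete flag varieties over $\widetilde E_\ba$. Therefore
$\mathcal L_{\ii(\ba)}$ is a direct sum of shifts of $\pi_{\ba*}\kk$.

\begin{Lem} \label{Lem: triangular} \
\begin{enumerate}
\item If $1_{\ii(\ba)}L_\kk(\mm)\ne0$, then $\pi_\ba^{-1}(x)\ne\emptyset$ and
$\ba\le z(\mm)$.
\item If $L_p(\cc)$ is a composition factor of the reduction of $L_0(\mm)$, then
$z(\cc)\le z(\mm)$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{Eq: summand}, the point $x$ lies in the image of $\pi_\ba$. The conditions
\eqref{Eq: flag} for $y=x$ imply $K_v\subset Z_v$, which proves (1).

For (2), take $\ba=z(\cc)$. The fibers of $\pi_\ba$ over $\mathcal O_\cc$ are nonempty,
so $\pi_{\ba*}\F_p$ has a summand $\mathcal E(\cc')$, up to shift, with
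$\mathcal O_\cc\subset\overline{\mathcal O_{\cc'}}$. Then $z(\cc')\le z(\cc)$ by
semicontinuity and $z(\cc)\le z(\cc')$ by (1), so $\cc'=\cc$. Thus
$1_{\ii(\ba)}L_p(\cc)\ne0$. It follows that $1_{\ii(\ba)}L_0(\mm)\ne0$, and we apply
(1) again.
\end{proof}

Let $\mathcal C$ be the space of families $\xi=(V_{i+1}\to V_i)_i$ with $x\xi=\xi x$.
Under the trace pairing, it is the annihilator of the tangent space
$T_x\mathcal O_\mm\subset E$. An element $\xi\in\mathcal C$ maps $Z_{v+\delta}$ into
$Z_v$. The $\C[x]$-module $V$ is generated by the spaces $W_{(i,j)}\subset V_i$, subject
only to the relations $x^{j-i+1}W_{(i,j)}=0$. Hence restriction to the generators gives
\begin{equation} \label{Eq: commutant}
\mathcal C\ \cong\ \bigoplus_{v\in\Seg}\Hom(W_{v+\delta},Z_v).
\end{equation}

\begin{Lem} \label{Lem: criterion}
Suppose that the scheme-theoretic fiber $F=\pi_\ba^{-1}(x)$ is smooth and connected.
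For general $\xi\in\mathcal C$, let
$$ F^\xi:=\{K\in F\mid \xi K_{v+\delta}\subset K_v\text{ for all }v\in\Seg\}. $$
Then $F^\xi$ is smooth of pure dimension or empty, and $1_{\ii(\ba)}L_\kk(\mm)\ne0$ if
and only if the class $[F^\xi]$ is nonzero in $H^*(F;\kk)$.
\end{Lem}
\begin{proof}
Let $S$ be a small transverse slice to $\mathcal O_\mm$ at $x$. By equivariance,
$\widetilde S=\pi_\ba^{-1}(S)$ is smooth. Since $\pi_{\ba*}\kk$ is a parity complex, the
multiplicities of the shifts of $\mathcal E(\mm)$ in it are the ranks of the
intersection forms on $H_*(F;\kk)$ given by intersecting cycles in $\widetilde S$
\cite[Section 3]{JMW14}. Let $\mathcal N$ be the normal bundle of $F$ in $\widetilde S$.
Under Poincar\'e duality, these forms are the graded pieces of
$(\phi,\psi)\mapsto\int_F\phi\,\psi\,\eu(\mathcal N)$. By \eqref{Eq: summand}, the
weight space is nonzero if and only if $\eu(\mathcal N)\ne0$ in $H^*(F;\kk)$.

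For $K\in F$, let $E^K$ be the space of $y\in E$ satisfying \eqref{Eq: flag}. The
differential of $\pi_\ba$ at $(x,K)$ has kernel $T_KF$ and image
$T_x\mathcal O_\mm+E^K$. Hence it identifies $\mathcal N_K$ with
$$(T_x\mathcal O_\mm+E^K)/T_x\mathcal O_\mm\ \subset\ E/T_x\mathcal O_\mm=\mathcal C^* .$$
Thus $\mathcal N^*$ is generated by the sections $\xi\in\mathcal C$, and $\xi$ vanishes
at $K$ exactly when it annihilates $E^K$. Now $E^K$ consists of the maps which preserve
the filtrations $(K_{(i,j)})_j$ of the spaces $V_i$, so its annihilator consists of the
maps which lower the index $j$ by one. Therefore the zero locus of $\xi$ is $F^\xi$, and
$[F^\xi]=\pm\eu(\mathcal N)$ by Bertini's theorem.
\end{proof}

\vskip 2em

\section{Weight spaces and intersection numbers} \label{Sec: weights}

In this section, $\Gamma$ is an induced subgraph of $\HH$ whose vertices lie in
$\{(i,j)\in\Seg\mid j<n\}$. We regard it as a quiver with arrows from black to white.
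The letters $s$ and $t$ always denote black and white points. For a multisegment $\mm$,
define $d(\mm)\in\Z^\Gamma$ by
\begin{equation} \label{Eq: d}
d_s=m_s-m_{s+\delta},\qquad d_t=m_t-m_{t+\delta}+\sum_{s\in\Gamma,\ s\sim t}d_s .
\end{equation}

Let $\xi\in\mathcal C$. We define a representation $M(\xi)$ of $\Gamma$ as follows. Set
$$ M_s=\coker(W_{s+\delta}\to W_s)\quad(s\in\Gamma),\qquad M_s=0\quad (s\notin\Gamma), $$
where the map is the component of $\xi:W_{s+\delta}\to Z_s$. For $t\in\Gamma$, set
$$ M_t=\coker\big(W_{t+\delta}\longrightarrow
W_t\oplus M_{t-\delta_1}\oplus M_{t-\delta_2}\oplus M_{t+\delta}\big). $$
Here the first three components come from the components of
$\xi:W_{t+\delta}\to Z_t$ in $W_t$, $W_{t-\delta_1}$, $W_{t-\delta_2}$, and the last one
is the natural projection. The maps $M_s\to M_t$ are induced by the inclusions of the
summands.

\begin{Lem} \label{Lem: general}
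Suppose that $d=d(\mm)\ge0$. Then, for general $\xi\in\mathcal C$, the representation
$M(\xi)$ is a general representation of $\Gamma$ of dimension $d$.
\end{Lem}
\begin{proof}
By \eqref{Eq: d}, $M(\xi)$ has dimension $d$ exactly when all the maps whose cokernels
we have taken are injective. This is an open condition on $\xi$, and on this open set
the $M(\xi)$ form an algebraic family. Hence it suffices to show that a general
representation $M$ of dimension $d$ is isomorphic to some $M(\xi)$. By
\eqref{Eq: commutant}, we can prescribe the relevant components of $\xi$ independently.

For $s\in\Gamma$, choose an injection $W_{s+\delta}\to W_s$ and identify its cokernel
with $M_s$. For $t\in\Gamma$, the space $W_t\oplus M_{t-\delta_1}\oplus M_{t-\delta_2}$
has dimension $d_t+m_{t+\delta}-\dim M_{t+\delta}\ge d_t$. Since $M$ is general, we can
choose a map $W_t\to M_t$ so that this space maps onto $M_t$. Then the kernel of
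$$W_t\oplus M_{t-\delta_1}\oplus M_{t-\delta_2}\oplus M_{t+\delta}\longrightarrow M_t$$
has dimension $m_{t+\delta}$ and projects onto $M_{t+\delta}$. Identify it with
$W_{t+\delta}$ compatibly with the projections to $M_{t+\delta}$, and lift its other
three components to a map $W_{t+\delta}\to Z_t$. This gives the required $\xi$.
\end{proof}

\begin{Lem} \label{Lem: fiber}
Let $e\in\Z_{\ge0}^\Gamma$, extended by zero to $\Seg$. Let $F$ be the scheme of
families $K$ of dimension $z(\mm)-e$ satisfying \eqref{Eq: flag} for $y=x$.
\begin{enumerate}
\item $F$ is empty or a tower of Grassmann bundles. It is a product of one factor for
each connected component of $\Gamma$.
\item For $\xi\in\mathcal C$, the points of $F^\xi$ correspond bijectively to the
quotient representations of $M(\xi)$ of dimension $e$, compatibly with this product
decomposition.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We have $K_v\subset Z_v$. Put $Q_v=Z_v/K_v$, which has dimension $e_v$. In
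particular $Q_v=0$ at the uncolored points. The conditions \eqref{Eq: flag} say that
$$K_{v-\delta_2}+xK_{v-\delta_1}\subset K_v\qquad (v\in\Seg),$$
and this is automatic for $v\notin\Gamma$. From the definition of $Z_v$, we have
\begin{equation} \label{Eq: Z}
Z_v=W_v\oplus(Z_{v-\delta_2}+xZ_{v-\delta_1}),
\end{equation}
and the second summand is the pushout of $Z_{v-\delta_2}$ and $Z_{v-\delta_1}$ along
$Z_{v-\delta}$.

If $s$ is black, then $s-\delta_1$ and $s-\delta_2$ are uncolored. Hence choosing $K_s$
amounts to choosing a quotient $Q_s$ of $W_s$. If $t$ is white, then $t-\delta$ is
uncolored, so $Q_{t-\delta}=0$. Hence, once the black quotients are chosen, choosing
$K_t$ amounts to choosing a quotient $Q_t$ of
$W_t\oplus Q_{t-\delta_1}\oplus Q_{t-\delta_2}$. The same description holds for families
of subbundles over any base, which proves (1).

(2) The condition $\xi K_{v+\delta}\subset K_v$ is automatic for $v\notin\Gamma$. For
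$s\in\Gamma$, the point $s+\delta$ is uncolored, so
$$K_{s+\delta}=W_{s+\delta}+Z_{s+\delta_1}+xZ_{s+\delta_2}.$$
The map $\xi$ sends the last two terms into $Z_{s-\delta_2}+xZ_{s-\delta_1}\subset K_s$.
Thus the condition at $s$ says that $Q_s$ is a quotient of $M_s$.

Assume the conditions at the black points, and let $t\in\Gamma$. Let $W'$ be the kernel
of $W_{t+\delta}\to Q_{t+\delta}$. Since $t+\delta_1$ and $t+\delta_2$ are uncolored,
\eqref{Eq: Z} gives
$$K_{t+\delta}=W'+K_{t+\delta_1}+xK_{t+\delta_2}.$$
By the conditions at $t-\delta_2$ and $t-\delta_1$, the map $\xi$ sends the last two
terms into $K_{t-\delta_2}+xK_{t-\delta_1}\subset K_t$. Thus the condition at $t$ says
that $Q_t$ is a quotient of
$$ (W_t\oplus Q_{t-\delta_1}\oplus Q_{t-\delta_2})/\xi W'\ \cong\
\coker\big(W_{t+\delta}\to W_t\oplus Q_{t-\delta_1}\oplus Q_{t-\delta_2}\oplus Q_{t+\delta}\big). $$
The right-hand side is the quotient of $M_t$ by the images of the kernels of
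$M_s\to Q_s$ for $s\sim t$. This proves (2).
\end{proof}

For $0\le u\le d$, define $e(d,u)$ by $e_s=d_s-u_s$ and $e_t=u_t$. Let $M$ be a
representation of dimension $d$. Its quotient representations of dimension $e(d,u)$
are given by subspaces $S_s\subset M_s$ and $S_t\subset M_t^*$ of dimensions $u_s$ and
$u_t$ which are orthogonal along the edges. Hence, if $\nu_\Gamma(d,u)\ne0$, then a
general $M$ has exactly $\nu_\Gamma(d,u)$ such quotients.

\begin{Prop} \label{Prop: weight}
Let $e\in\Z_{\ge0}^\Gamma$ and $\ba=z(\mm)-e$. Let $\Gamma'$ be a union of connected
components of $\Gamma$, and let $d$ be the restriction of $d(\mm)$ to $\Gamma'$. Suppose
that the restriction of $e$ to $\Gamma'$ is $e(d,u)$, where $0\le u\le d$ and
$\nu:=\nu_{\Gamma'}(d,u)\ne0$.
\begin{enumerate}
\item If $\Gamma'=\Gamma$, then $\ba$ is a flag type and $1_{\ii(\ba)}L_0(\mm)\ne0$.
\item If $\ba$ is a flag type and $p\mid\nu$, then $1_{\ii(\ba)}L_p(\mm)=0$.
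\end{enumerate}
\end{Prop}
\begin{proof}
Let $\xi$ be general. By Lemma \ref{Lem: fiber}, we have $F=F'\times F''$ and
$F^\xi=Y'\times Y''$, where the factors belong to $\Gamma'$ and to its complement. By
Lemma \ref{Lem: general} applied to $\Gamma'$, the set $Y'$ consists of $\nu$ points.

In case (1), it follows that $F$ is nonempty, so $\ba$ is a flag type. Moreover
$[F^\xi]$ is $\nu$ times the class of a point, and Lemma \ref{Lem: criterion} applies.

In case (2), we may assume that $F$ is nonempty by Lemma \ref{Lem: triangular} (1).
Since $F'$ is connected, we have $[F^\xi]=\nu\,[\{{\rm pt}\}\times Y'']$. This class
vanishes in $H^*(F;\F_p)$, and our assertion follows from Lemma \ref{Lem: criterion}.
\end{proof}

\begin{Exa}
Let $n=5$, and let $\Gamma$ be the hexagon with black vertices $(1,2),(2,4),(3,3)$ and
white vertices $(1,3),(2,2),(3,4)$. Let $m_v=2$ for $v=(1,2),(2,4),(3,3),(4,5)$, and
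$m_v=0$ otherwise. Then $d(\mm)=(2,\ldots,2)$. For $u=(1,\ldots,1)$, we have
$$\nu_\Gamma(d,u)=\int_{(\mathbb P^1)^6}(h_1+h_2)(h_2+h_3)\cdots(h_6+h_1)=2 .$$
Hence $L_0(\mm)$ has a weight which $L_2(\mm)$ does not have. This is Williamson's
counterexample \cite{W14}.
\end{Exa}

\vskip 2em

\section{Irreducible modules and reduction modulo $p$} \label{Sec: main}

We are now ready to prove our main result. Let $\mathcal M_N$ be the set of
multisegments of type $A_n$ of height at most $N$.

\begin{Thm} \label{Thm: main}
For every $\kappa\ge1$, there are $n_0$ and $c>0$ such that the following holds for all
$n\ge n_0$. Let $\mathcal M_N^*$ be the set of $\mm\in\mathcal M_N$ such that, for every
prime $p\le N^\kappa$, the reduction of $L_0(\mm)$ modulo $p$ has at least $2^{cn^2}$
distinct composition factors. Then
$$ \liminf_{N\to\infty}\ \frac{|\mathcal M_N^*|}{|\mathcal M_N|}\ \ge\ 1-e^{-cn^2}. $$
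\end{Thm}
\begin{proof}
By Proposition \ref{Prop: honeycomb}, there is a $(2\kappa+1)$-rich induced subgraph
$\Gamma_0$ of $\HH$. Let $C,\Lambda,q,\eta$ be as in Definition \ref{Def: rich}. Choose
a square $B_0\subset\Z^2$ containing $\Gamma_0+\{-1,0,1\}^2$. There is $c_1>0$ such
that, for all large $n$, the set $\Seg$ contains $T\ge c_1n^2$ disjoint translates
$B_1,\ldots,B_T$ of $B_0$ by vectors in $3\Z^2$. Let $\Gamma_1,\ldots,\Gamma_T$ be the
corresponding translates of $\Gamma_0$. They lie in $\{(i,j)\in\Seg\mid j<n\}$, and
there are no edges of $\HH$ between them.

Let $d^\tau(\mm)\in\Z^{\Gamma_0}$ be the vector \eqref{Eq: d} for $\Gamma_\tau$. It is a
linear function of the $m_v$ with $v\in B_\tau$, and this function is the same for all
$\tau$ up to translation. It is surjective over $\Z$, since \eqref{Eq: d} can be solved
for the $m_v$ successively along each line in the direction $\delta$. It also vanishes
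on constant vectors. Hence the preimage of $C$ contains a nonempty open cone
$C'\subset\R_{>0}^{B_0}$. We say that $\tau$ is {\it good} for $\mm\in\mathcal M_N$ if
$$ d^\tau(\mm)\in C\cap\Lambda\qquad\text{and}\qquad |d^\tau(\mm)|\ge N^{1/2}. $$

We first show that most $\mm$ have many good indices. Fix $n$, and choose $\mm$
uniformly at random in $\mathcal M_N$. As $N\to\infty$, the pair
$(\mm/N,\ \mm\bmod q)$ converges in distribution to a pair $(\mu,\rho)$ of independent
random variables, where $\mu$ is uniform on the simplex
$\{\mu\ge0,\ \sum_v\ell(v)\mu_v\le1\}$ and $\rho$ is uniform on $(\Z/q\Z)^\Seg$. We may
realize $\mu$ as a random positive multiple of $(X_v/\ell(v))_v$, where the $X_v$ are
independent exponential variables of rate $1$. Consider the events
$$ \mathcal A_\tau:\qquad \mu|_{B_\tau}\in C'\quad\text{and}\quad
d^\tau(\rho)=\Lambda \ \text{ in } (\Z/q\Z)^{\Gamma_0}. $$
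Since $C'$ is a cone, $\mathcal A_\tau$ depends only on the $X_v$ and $\rho_v$ with
$v\in B_\tau$. Hence these events are independent. The ratio of any two values of $\ell$
on $B_\tau$ is at most a constant $b$ depending only on $B_0$. After a common rescaling,
the variables $X_v/\ell(v)$ for $v\in B_\tau$ are therefore exponential with rates in
$[1,b]$, and the probability of $\mathcal A_\tau$ is at least
$$ \theta:=q^{-|\Gamma_0|}\int_{C'}\exp\Big(-b\sum_v y_v\Big)\,dy\ >0 . $$
This number does not depend on $n$ or $\tau$. By Chernoff's inequality, at least
$\theta T/2$ of the events occur with probability at least $1-e^{-\theta T/8}$. This is
an open condition on $(\mu,\rho)$. Moreover, each coordinate of $d^\tau$ is a nonzero
linear form, so its absolute value at $\mm$ is at least $N^{1/2}$ with probability
tending to $1$. Put $c=\theta c_1/8$. We conclude that the proportion of
$\mm\in\mathcal M_N$ with at least $cn^2$ good indices has lower limit at least
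$1-e^{-cn^2}$.

Now let $N$ be large, let $\mm\in\mathcal M_N$, and let $I$ be its set of good indices.
Let $p\le N^\kappa$ be a prime. It remains to show that the reduction of $L_0(\mm)$
modulo $p$ has at least $2^{|I|}$ distinct composition factors. For $\tau\in I$, we have
$$p\le\eta N^{\kappa+1/2}\le\eta|d^\tau(\mm)|^{2\kappa+1}.$$
Hence there is $u^\tau$ such that $\nu_{\Gamma_\tau}(d^\tau(\mm),u^\tau)$ is a nonzero
multiple of $p$. Let $e^\tau=e(d^\tau(\mm),u^\tau)$, regarded as a vector on $\Seg$
supported on $\Gamma_\tau$. For $J\subset I$, set
$$ \Gamma_J=\bigcup_{\tau\in J}\Gamma_\tau,\qquad \ba_J=z(\mm)-\sum_{\tau\in J}e^\tau . $$
Intersection numbers are multiplicative over disjoint unions of graphs. Thus
Proposition \ref{Prop: weight} (1) shows that $1_{\ii(\ba_J)}L_0(\mm)\ne0$, and the
reduction of $L_0(\mm)$ has a composition factor $L_p(\cc_J)$ with
\begin{equation} \label{Eq: cJ}
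1_{\ii(\ba_J)}L_p(\cc_J)\ne0 .
\end{equation}
By Lemma \ref{Lem: triangular}, we have $\ba_J\le z(\cc_J)\le z(\mm)$. In particular,
$z(\cc_J)$ and $z(\mm)$ agree outside $\Gamma_J$.

We claim that they differ somewhere on $\Gamma_\tau$ for each $\tau\in J$. Otherwise
they agree on all of $B_\tau$. By \eqref{Eq: m from z}, the multisegments $\cc_J$ and
$\mm$ then agree on $\Gamma_\tau\cup(\Gamma_\tau+\delta)$, so that
$d^\tau(\cc_J)=d^\tau(\mm)$. The vector $z(\cc_J)-\ba_J$ is nonnegative, is supported on
$\Gamma_J$, and equals $e^\tau$ on $\Gamma_\tau$. We can therefore apply Proposition
\ref{Prop: weight} (2) to $\cc_J$, with $\Gamma=\Gamma_J$ and $\Gamma'=\Gamma_\tau$. It
gives $1_{\ii(\ba_J)}L_p(\cc_J)=0$, which contradicts \eqref{Eq: cJ}.

Consequently, $J$ is the set of $\tau$ such that $z(\cc_J)$ and $z(\mm)$ differ on
$\Gamma_\tau$. The $2^{|I|}$ multisegments $\cc_J$ are therefore distinct, which
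completes the proof.
\end{proof}

Finally, we turn to the cyclotomic quotients. For a dominant integral weight
$\lambda=\sum_i a_i\varpi_i$, let $\mathbf B(\lambda)$ be the set of semistandard
tableaux of shape $\lambda$ with entries at most $n+1$. Let $\Phi_\lambda$ be the
bijection of \cite[Section 4]{KP11} from $\mathbf B(\lambda)$ to the set of irreducible
$R^\lambda$-modules in characteristic zero.

\begin{Cor} \label{Cor: tableaux}
Let $\kappa$, $c$ and $n\ge n_0$ be as in Theorem \ref{Thm: main}, and suppose that
$a_i>0$ for all $i$. Consider the tableaux $T\in\mathbf B(N\lambda)$ such that
$\Phi_{N\lambda}(T)$ has at least $2^{cn^2}$ distinct composition factors modulo every
prime $p\le N^\kappa$. Their proportion in $\mathbf B(N\lambda)$ has positive lower
limit as $N\to\infty$.
\end{Cor}
\begin{proof}
By \cite[Section 2]{LV11}, an irreducible $R$-module $L$ is an $R^{N\lambda}$-module if
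and only if, for each $i$, no sequence $\ii$ with $1_\ii L\ne0$ begins with more than
$Na_i$ copies of $i$. This holds for $L_0(\mm)$ whenever $\mm\in\mathcal M_N$. By Weyl's
dimension formula, $|\mathbf B(N\lambda)|=O(N^{|\Seg|})$, while $|\mathcal M_N|$ is at
least a positive multiple of $N^{|\Seg|}$. Hence our assertion follows from Theorem
\ref{Thm: main}.
\end{proof}

\vskip 2em

\end{document}
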